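\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}[3]{#1 \xrightarrow{#2} #3}

\begin{document}

\title[Free Left and Right Adequate Semigroups: a Short Proof]
{A Short Proof of the Tree Description of Free Left and Right Adequate
Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites described the free left and right adequate semigroups and monoids in
terms of pruned edge-labelled trees. We give a short, self-contained proof of
his theorem. A single recursion assigns an idempotent to each vertex of a tree,
and the value of the tree is a product read off along its trunk, no factor of
which is changed by pruning. We also recover the embeddings into free two-sided
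adequate semigroups and monoids, without using the description of the latter.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Left adequate semigroups}, introduced by Fountain \cite{Fountain79},
have commuting idempotents and carry a unary operation $x \mapsto x^+$, which
behaves in many respects like $x \mapsto xx^{-1}$ in an inverse semigroup.
They form a quasivariety of $(2,1)$-algebras, as do their duals, the
\textit{right adequate semigroups}. A semigroup belonging to both classes is
\textit{adequate}.

Munn \cite{Munn74} represented the elements of a free inverse semigroup by
labelled trees. Kambites found a counterpart of this representation for free
adequate semigroups \cite{K_two}, and then for free left and right adequate
semigroups \cite{K_one}. Trees are multiplied by gluing, after which redundant
branches are removed by \textit{pruning}. The one-sided theorem underlies much
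later work; see for example \cite{Heath26,Kazda}.

The purpose of this note is to simplify its proof. The main task is to evaluate
a tree in an arbitrary left adequate monoid, in a way which respects the
operations and is unaffected by pruning. In \cite{K_one} each trunk vertex
contributes an idempotent built from the branches attached to it. Pruning can
fold these branches into the trunk, so the individual contributions change, and
it takes work to show that their product does not. We build the idempotent at a
vertex from \textit{all} the edges leaving it, making no exception for the
trunk. A morphism of trees can only decrease these idempotents. Since there are
morphisms in both directions between a tree and its pruning, the two products
now agree factor by factor. As a result, the twelve statements from
Proposition~6 to Corollary~6 of \cite{K_one} can be replaced by
Lemmas~\ref{lem_invariant} and~\ref{lem_morphism} below. No result of
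\cite{K_one} or \cite{K_two} is assumed.

Our debts to earlier work are as follows. The trees, their operations, and the
arguments for adequacy and generation come from \cite{K_two,K_one}. Our formula
for the value of a tree can be recovered by iterating
\cite[Corollary~5]{K_one}, and the inequality in Lemma~\ref{lem_invariant} is a
vertex-by-vertex form of \cite[Lemma~2]{K_one}. The simplification comes from
taking that formula as the definition, and from using morphisms in both
directions in place of retractions. The latter device is standard in the theory
of graph cores \cite{Hell92}. It has been applied to labelled trees in
description logic \cite{Baader99}, by Kambites and Kazda \cite{Kazda}, and by
McLean \cite{McLean20}, who shows that the same trees give the free algebras
for the narrower class of algebras of binary relations with composition,
identity and domain.

A different route to free left adequate monoids, through normal forms and
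actions on semilattices, is due to Branco, Gomes and Gould
\cite{Branco11,Gomes11}; see also \cite{Gomes26}. In their normal forms, as in
our products, each idempotent lies below the image under $+$ of everything to
its right. We shall not need a normal form theorem.

Three sections follow. Section~\ref{sec_prelim} contains the definitions and
the elementary facts we require, with proofs. The main theorems are established
in Section~\ref{sec_free}, and Section~\ref{sec_remarks} comments on the
argument and notes two consequences.

\section{Preliminaries}\label{sec_prelim}

For a semigroup $S$ (possibly empty), let $S^1$ be $S$ itself if $S$ is a
monoid, and $S$ with an identity adjoined otherwise. Write
$x \mathrel{\mathcal{R}^*} y$ if
$$sx = tx \iff sy = ty \qquad \text{for all } s, t \in S^1 .$$
We call $S$ \textit{left adequate} if its idempotents commute and each element
is $\mathcal{R}^*$-related to an idempotent. The idempotents then form a
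semilattice, in which the meet is the product and $e \leq f$ means $ef = e$.

If $x$ is $\mathcal{R}^*$-related to an idempotent $e$, then $ee = 1e$ gives
$ex = x$. In particular, related idempotents $e$ and $f$ satisfy
$f = ef = fe = e$. So $x$ is related to exactly one idempotent, denoted $x^+$.
\textit{Right adequate} semigroups and their operation $x \mapsto x^*$ are
defined dually, and \textit{adequate} means both left and right adequate.

It is immediate from the definition that if $S$ is left adequate then so are
$S^1$ and every subsemigroup of $S$ closed under $+$, with the same operation
$+$ on common elements. Morphisms are required to preserve multiplication, the
relevant unary operations and, for monoids, the identity. An algebra $F$ in one
of our classes is \textit{free} on $\Sigma \subseteq F$ if each map from
$\Sigma$ to an algebra in the class extends to a unique morphism on $F$.

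\begin{proposition}\label{prop_basics}
For elements $x, y$ and idempotents $e, f$ of a left adequate semigroup:
\begin{itemize}
\item[(i)] $e^+ = e$ and $x^+ x = x$;
\item[(ii)] $(xy)^+ = (xy^+)^+$;
\item[(iii)] $(ex)^+ = ex^+$;
\item[(iv)] if $e \leq f$ then $(xe)^+ \leq (xf)^+$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) was seen above. Part (ii) holds because $sxy = txy$ if and only if
$sxy^+ = txy^+$. Since $ex^+$ is idempotent, (iii) follows from (ii) and (i).
For (iv), we have $e = fe$, so (iii) and (i) give
$(xf)^+ (xe)^+ = ((xf)^+ xfe)^+ = (xe)^+$.
\end{proof}

We use the terminology of \cite{K_two}. Fix a set $\Sigma$. A \textit{tree} is
a finite directed graph with edges labelled from $\Sigma$, whose underlying
undirected graph is a tree, together with a \textit{start} vertex and an
\textit{end} vertex joined by a directed path from the former to the latter.
This path, which may be empty, is the \textit{trunk}. We write $\edge{v}{a}{w}$
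for an edge from $v$ to $w$ with label $a$. A tree is \textit{idempotent} if
its trunk is empty, and \textit{trivial} if it has no edges. Each
$a \in \Sigma$ is identified with the \textit{base tree} whose only edge is a
trunk edge labelled $a$.

A \textit{morphism} of trees is a map of directed graphs preserving labels, the
start vertex and the end vertex. A directed walk in a tree cannot backtrack, so
it is the unique path between its endpoints. Consequently:
\begin{itemize}
\item[(T)] if $\mu : X \to Y$ is a morphism, then the trunks of $X$ and $Y$
spell the same word, and $\mu$ sends the $i$th trunk vertex of $X$ to the $i$th
trunk vertex of $Y$, for every $i$.
\end{itemize}
A \textit{retraction} is an idempotent endomorphism, and its image is a
\textit{retract}. A tree is \textit{pruned} if its only retraction is the
identity. By (T), a tree equal to its trunk is pruned. Write $X \sim Y$ if
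there are morphisms $X \to Y$ and $Y \to X$. Isomorphic trees are identified;
$UT^1(\Sigma)$ is the set of all trees and $T^1(\Sigma)$ the set of pruned
ones.

\begin{proposition}\label{prop_core}
For each tree $X$ there is exactly one pruned tree $\ol{X}$ with
$\ol{X} \sim X$, and it is a retract of $X$.
\end{proposition}
\begin{proof}
A retract of a retract is a retract, so a smallest retract of $X$ is pruned.
The retraction and the inclusion show that it is $\sim$-related to $X$.
By finiteness, any endomorphism of a pruned tree has an idempotent power, which
must be the identity; so the endomorphism is bijective. Given morphisms in both
directions between two pruned trees, both composites are therefore bijective,
and the trees are isomorphic.
\end{proof}

The \textit{unpruned product} $X \times Y$ is formed by gluing the end vertex
of $X$ to the start vertex of $Y$; it starts where $X$ starts and ends where
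$Y$ ends. This makes $UT^1(\Sigma)$ a monoid, with the trivial tree as
identity. The tree $X^{(+)}$ is obtained from $X$ by moving the end to the
start vertex, and $X^{(*)}$ by moving the start to the end vertex. The
\textit{pruned operations} on $T^1(\Sigma)$ are
$$XY = \ol{X \times Y}, \qquad X^+ = \ol{X^{(+)}}, \qquad X^* = \ol{X^{(*)}}.$$
Reversing all edges and exchanging start with end reverses products and
exchanges the two unary operations. Every statement therefore has a left-right
dual.

\begin{proposition}\label{prop_adequate}
The map $X \mapsto \ol{X}$ carries the unpruned operations to the pruned ones,
and under the latter $T^1(\Sigma)$ is an adequate monoid.
\end{proposition}
\begin{proof}
Morphisms $X \to X'$ and $Y \to Y'$ glue to a morphism
$X \times Y \to X' \times Y'$, and a morphism $X \to X'$ is also a morphism
$X^{(+)} \to X'^{(+)}$ and $X^{(*)} \to X'^{(*)}$. So $\sim$ is a congruence,
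and Proposition~\ref{prop_core} identifies the quotient with $T^1(\Sigma)$
under the pruned operations. By duality it remains to check left adequacy.

The tree $X^{(+)} \times X$ consists of two copies of $X$ joined at their start
vertices. Folding the first onto the second shows that
$X^{(+)} \times X \sim X$. Applied to $X^{(+)}$ in place of $X$, this shows
that $X^+$ is an idempotent element. Conversely, if $X \times X \sim X$ then
the trunk of $X$ is empty by (T). Trees with empty trunk commute under
$\times$, so the idempotents of $T^1(\Sigma)$ commute.

Finally, $AX^+ = BX^+$ implies $AX = BX$, since $X^+X = X$. Suppose conversely
that $A \times X \sim B \times X$. By (T), the trunks of $A$ and $B$ have equal
length, and the morphisms in both directions send gluing vertex to gluing
vertex. The same maps therefore show that
$A \times X^{(+)} \sim B \times X^{(+)}$. Thus
$X \mathrel{\mathcal{R}^*} X^+$.
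\end{proof}

\section{Free Left Adequate Monoids and Semigroups}\label{sec_free}

\begin{definition}
A tree is \textit{left adequate} if every vertex can be reached from the start
vertex by a directed path, and \textit{right adequate} if the end vertex can be
so reached from every vertex. We write $LUT^1(\Sigma)$ for the set of left
adequate trees, and $LT^1(\Sigma)$ [$RT^1(\Sigma)$] for the set of pruned left
[right] adequate trees. Removing the trivial tree from the latter gives
$LT(\Sigma)$ [$RT(\Sigma)$].
\end{definition}

Note that no edge enters the start vertex of a left adequate tree, since such
an edge would complete a directed cycle.

\begin{proposition}\label{prop_generators}
Every left adequate tree is an unpruned product of base trees and idempotent
left adequate trees. Moreover, $LT^1(\Sigma)$ is the $(2,1,0)$-subalgebra of
$T^1(\Sigma)$ generated by $\Sigma$ under pruned multiplication and $+$.
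\end{proposition}
\begin{proof}
Let $X$ be left adequate, with trunk labelled $a_1 \cdots a_n$. Deleting the
trunk edges leaves components $P_0, \dots, P_n$. Each is an idempotent left
adequate tree when started and ended at its trunk vertex, and
$$X = P_0 \times a_1 \times P_1 \times \dots \times a_n \times P_n .$$
An idempotent left adequate tree $P$ is in turn the unpruned product of the
trees $(a \times P_w)^{(+)}$, one for each edge $\edge{v}{a}{w}$ leaving its
start vertex. Here $P_w$ is the part of $P$ reachable from $w$, started and
ended at $w$; it is left adequate and smaller than $P$. By induction, every
left adequate tree is built from base trees and the trivial tree using $\times$
and $(+)$.

Conversely, these two operations clearly preserve left adequacy. So does
passing to a retract, because a retraction preserves directed paths from the
start vertex. Hence $LUT^1(\Sigma)$ is the subalgebra generated by $\Sigma$
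under $\times$ and $(+)$, and its image under $X \mapsto \ol{X}$ is
$LT^1(\Sigma)$. Now apply Proposition~\ref{prop_adequate}.
\end{proof}

Fix a left adequate monoid $M$ and a map $\chi : \Sigma \to M$. Give each
vertex $v$ of a left adequate tree $X$ a \textit{weight}, an idempotent of $M$,
by the rule
\begin{equation}\label{eq_weight}
\eps_X(v) \ = \prod_{\edge{v}{a}{w}} \bigl( \chi(a) \, \eps_X(w) \bigr)^+ .
\end{equation}
The product is over all edges leaving $v$, \textit{including any trunk edge}.
Its factors commute, and an empty product is $1$. The recursion is on the
\textit{height} of $v$, that is, the length of a longest directed path from
$v$. The weight of $v$ depends only on the labelled graph reachable from $v$,
and in particular not on the position of the end vertex. If $X$ has trunk
$v_0 \xrightarrow{a_1} v_1 \xrightarrow{a_2} \cdots \xrightarrow{a_n} v_n$,
define
\begin{equation}\label{eq_value}
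\rho(X) \ = \ \eps_X(v_0) \, \chi(a_1) \, \eps_X(v_1) \cdots
\chi(a_n) \, \eps_X(v_n).
\end{equation}

\begin{lemma}\label{lem_invariant}
If $X$ and $Y$ are left adequate trees and $X \sim Y$, then
$\rho(X) = \rho(Y)$.
\end{lemma}
\begin{proof}
Let $\mu : X \to Y$ be a morphism. We show by induction on height that
$\eps_Y(\mu(v)) \leq \eps_X(v)$ for each vertex $v$ of $X$. Each edge
$\edge{v}{a}{w}$ of $X$ gives an edge $\edge{\mu(v)}{a}{\mu(w)}$ of $Y$, so by
\eqref{eq_weight}, the inductive hypothesis and
Proposition~\ref{prop_basics}(iv),
$$\eps_Y(\mu(v)) \ \leq \ \bigl( \chi(a) \, \eps_Y(\mu(w)) \bigr)^+
\ \leq \ \bigl( \chi(a) \, \eps_X(w) \bigr)^+ .$$
The meet of the right-hand sides is $\eps_X(v)$, which proves the inequality.

There is also a morphism $Y \to X$. By (T), corresponding trunk vertices of $X$
and $Y$ thus have equal weights, and corresponding trunk edges have equal
labels. So the products \eqref{eq_value} for $X$ and $Y$ have the same factors.
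\end{proof}

\begin{lemma}\label{lem_morphism}
The map $\rho : LUT^1(\Sigma) \to M$ is a $(2,1,0)$-morphism for the unpruned
operations, and it extends $\chi$.
\end{lemma}
\begin{proof}
The trivial tree is sent to $1$. Let $X$ be as in \eqref{eq_value}, and let
$r_i$ be the part of that product from $\eps_X(v_i)$ onwards. Then
$r_n^+ = \eps_X(v_n)$. If $i \geq 1$ and $r_i^+ = \eps_X(v_i)$, then
Proposition~\ref{prop_basics}(ii) and (iii) give
$$r_{i-1}^+ \ = \ \eps_X(v_{i-1}) \bigl( \chi(a_i) \, \eps_X(v_i) \bigr)^+
\ = \ \eps_X(v_{i-1}),$$
since the bracketed term is already a factor of $\eps_X(v_{i-1})$ in
\eqref{eq_weight}. Descending to $r_0 = \rho(X)$, we obtain
\begin{equation}\label{eq_plus}
\rho(X)^+ \ = \ \eps_X(v_0) \ = \ \rho(X^{(+)}).
\end{equation}

Next let $a \in \Sigma$. In $a \times X$ the vertices of $X$ keep their
weights. By \eqref{eq_plus} and Proposition~\ref{prop_basics}(ii), the new
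start vertex has weight $(\chi(a) \eps_X(v_0))^+ = (\chi(a) \rho(X))^+$. Hence
$$\rho(a \times X) \ = \ \bigl( \chi(a) \rho(X) \bigr)^+ \chi(a) \rho(X)
\ = \ \chi(a) \rho(X).$$
Taking $X$ trivial gives $\rho(a) = \chi(a)$.

Now let $P$ be an idempotent left adequate tree, so that $\rho(P)$ is the
weight of its start vertex. No edge of $P \times X$ enters the gluing vertex,
so all other vertices keep their weights, and by \eqref{eq_weight} the gluing
vertex has weight $\rho(P) \eps_X(v_0)$. Hence
$\rho(P \times X) = \rho(P) \rho(X)$.

By Proposition~\ref{prop_generators}, any left adequate tree $Y$ is a product
$G_1 \times \dots \times G_k$ of trees of these two kinds. Removing one factor
at a time gives
$\rho(Y \times X) = \rho(G_1) \cdots \rho(G_k) \rho(X)$, and the case of
trivial $X$ shows that $\rho(G_1) \cdots \rho(G_k) = \rho(Y)$.
\end{proof}

We can now deduce the main results of \cite{K_one}, which are Theorems~3, 4
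and~5 there.

\begin{theorem}\label{thm_monoid}
For any set $\Sigma$, the monoid $LT^1(\Sigma)$ [$RT^1(\Sigma)$] is the free
left [right] adequate monoid on the set $\Sigma$ of base trees.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop_adequate} and~\ref{prop_generators}, $LT^1(\Sigma)$
is a left adequate monoid generated by $\Sigma$, and it is the quotient of
$LUT^1(\Sigma)$ by $\sim$. Given $\chi : \Sigma \to M$, the morphism $\rho$ of
Lemma~\ref{lem_morphism} passes to this quotient by Lemma~\ref{lem_invariant}.
The result is a morphism $LT^1(\Sigma) \to M$ extending $\chi$, and it is
unique because $\Sigma$ generates. The right adequate case is dual.
\end{proof}

\begin{theorem}\label{thm_semigroup}
For any set $\Sigma$, the semigroup $LT(\Sigma)$ [$RT(\Sigma)$] is the free
left [right] adequate semigroup on the set $\Sigma$ of base trees.
\end{theorem}
\begin{proof}
A tree with an edge has no morphism to the trivial tree. So $LT(\Sigma)$ is
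closed under the pruned multiplication and $+$, and is left adequate. It is
generated by $\Sigma$ under these operations, since the trivial tree is an
identity fixed by $+$ and so is not needed to build any other element. Given a
left adequate semigroup $S$ and a map $\chi : \Sigma \to S$, apply
Theorem~\ref{thm_monoid} with $M = S^1$ and restrict to $LT(\Sigma)$. Because
$\Sigma$ generates, the restriction takes values in $S$ and is the only
morphism extending $\chi$. Again the other case is dual.
\end{proof}

\begin{theorem}\label{thm_embedding}
Let $F$ be the free adequate monoid [semigroup] on $\Sigma$. The free left
adequate and free right adequate monoids [semigroups] on $\Sigma$ embed in $F$,
as the submonoids [subsemigroups] generated by $\Sigma$ with the help of $+$
and of $*$ respectively. The two images intersect in the free monoid
[semigroup] on $\Sigma$.
\end{theorem}
\begin{proof}
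Consider monoids first. Theorem~\ref{thm_monoid} and
Proposition~\ref{prop_adequate} provide morphisms
$$\psi : LT^1(\Sigma) \to F, \qquad \psi' : RT^1(\Sigma) \to F, \qquad
\phi : F \to T^1(\Sigma)$$
fixing $\Sigma$, each in the appropriate signature. The composites
$\phi \circ \psi$ and $\phi \circ \psi'$ fix generators, so they are the
inclusion maps. Thus $\psi$ and $\psi'$ are injective, and their images are the
stated subalgebras.

If $\psi(X) = \psi'(Y)$, then applying $\phi$ gives $X = Y$. Every vertex of
this tree lies on a directed path from start to end, so the tree is its own
trunk and $\psi(X)$ is a word in $\Sigma$. Conversely every word lies in both
images, and distinct words are distinct in $F$ because $\phi$ sends them to
distinct trees. For semigroups, argue in the same way with
Theorem~\ref{thm_semigroup} and non-empty words.
\end{proof}

\section{Remarks and Consequences}\label{sec_remarks}

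The effect of including trunk edges in \eqref{eq_weight} can already be seen in
the tree $a^{(+)} \times a$ and its pruning $a$. Using only the branches, as in
\cite{K_one}, one evaluates these as $\chi(a)^+ \cdot \chi(a) \cdot 1$ and
$1 \cdot \chi(a) \cdot 1$. Formula \eqref{eq_value} gives the first expression
for both. The extra factors are redundant in $M$, but they make each weight on
the trunk an invariant of the $\sim$-class.

Lemmas~\ref{lem_invariant} and~\ref{lem_morphism} use only that the elements
$x^+$ of $M$ form a semilattice containing $1$, and that
Proposition~\ref{prop_basics} holds for $e$ and $f$ in this semilattice. This
is true in every \textit{left Ehresmann monoid}: see
\cite[Section~2.2]{Gomes26} for the semilattice and parts (i) and (ii), from
which we derived (iii) and (iv). So the proof also shows that $LT^1(\Sigma)$ is
the free left Ehresmann monoid on $\Sigma$, as was observed in \cite{K_one}.

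Lastly, Theorem~\ref{thm_monoid} and Proposition~\ref{prop_core} show that two
terms agree in all left adequate monoids precisely when their unpruned trees
admit morphisms in both directions. This is a finite check, so we recover the
decidability of the word problem. Efficient algorithms are given in
\cite{Kazda}.

\end{document}
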